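\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kinetic Fokker--Planck eigenvalues and small absorbing sets]{On polar sets and narrow capture for the kinetic Fokker--Planck operator}
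\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Langevin dynamics on the $N$-dimensional torus, $N\geq2$, killed when the position enters a compact obstacle. The obstacles which do not alter the spectrum are the polar sets of integrated Brownian motion. We prove that, among sets of $\sigma$-finite $(N-1)$-dimensional measure, these are exactly the purely unrectifiable ones. We then solve the narrow capture problem: an obstacle of size $\eps$ moves each semisimple eigenvalue by a multiple of $\eps^{N-1}$, which we compute from the eigenfunctions and the shadows of the obstacle. No smoothness of the obstacle is needed. Lastly, we show by examples that neither result extends to all compact sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the spectrum of the kinetic Fokker--Planck operator in the presence of an absorbing obstacle. We want to know which obstacles have no effect on the eigenvalues, and how far the eigenvalues move when the obstacle is small. For the principal eigenvalue, the second question is the \emph{narrow capture problem} for the Langevin dynamics. Both answers involve the \emph{shadows} of the obstacle, that is, its orthogonal projections on hyperplanes.

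For the Laplacian these questions are well understood. Sets of zero Newtonian capacity are invisible \cite{RT}, and the first order variation of an eigenvalue is a capacity weighted with the eigenfunction \cite{courtois,AFHL}. The fractional Laplacian is treated in \cite{AFN} and, for multiple eigenvalues, in \cite{FRS}. We refer to \cite{HS} for narrow escape and capture of Brownian particles.

Much less is known for particles with inertia, whose first passage problem goes back to Wang and Uhlenbeck \cite{WU}. A theory for regular absorbing boundaries is developed in \cite{HJV,nier,LRR}. For a very small ball, physical arguments predict capture at the rate of a collisionless gas, see e.g.\ \cite{WT}. To our knowledge this has not been proved, and general shapes and higher eigenvalues have not been studied. The variational theory does not apply, because the operator is not self-adjoint. As for invisible obstacles, general potential theory gives energy criteria in phase space \cite{FS}. In terms of the obstacle alone, hitting estimates such as those of \cite{BLX,DS} use a Riesz capacity from below and a Hausdorff measure from above. For differentiable trajectories the critical dimension is $N-1$, and such estimates leave undecided every set of positive $\sigma$-finite measure in this dimension.

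Let us fix the setting. Let $N\geq2$, $\T^N=\R^N/\Z^N$, $\gamma>0$ and $W\in C^\infty(\T^N)$. The Langevin process $Z_t=(X_t,V_t)\in\T^N\times\R^N$ solves
\begin{equation}\label{eq:sde}
dX_t=V_t\,dt,\qquad dV_t=-\nabla W(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t,
\end{equation}
where $B$ is a standard Brownian motion in $\R^N$. It preserves the probability measure
\[
d\mu=\rho(x)M(v)\,dx\,dv,\qquad \rho=\frac{e^{-W}}{\int_{\T^N}e^{-W}},\qquad M(v)=(2\pi)^{-N/2}e^{-|v|^2/2}.
\]
We write $\PP_z,\E_z$ for the process started at $z=(x,v)$ and $\PP_\mu,\E_\mu$ for the stationary one. Its semigroup on the complex space $L^2(\mu)$ is $P_t=e^{-tL}$, where
\[
L=-v\cdot\nabla_x+\nabla W\cdot\nabla_v-\gamma(\Delta_v-v\cdot\nabla_v).
\]
For a compact set $K\subset\T^N$ we put
\[
\tau_K=\inf\{t\geq0:X_t\in K\},\qquad R_Kf(z)=\E_z\int_0^{\tau_K}e^{-t}f(Z_t)\,dt,\qquad R=R_\emptyset=(1+L)^{-1}.
\]
Thus $R_K$ is the resolvent $(1+L_K)^{-1}$ of the killed process, extended by zero over $K$. If $K$ is smooth, $L_K$ is $L$ with the condition $u(x,v)=0$ when $x\in\partial K$ and $v$ points into $K$. The operator $R_K$ is compact (Lemma \ref{l:resolvent}). The eigenvalues of $L_K$ are the numbers $\lambda$ such that $(1+\lambda)^{-1}$ is an eigenvalue of $R_K$, and we count them with algebraic multiplicity. The \emph{principal eigenvalue} $\lambda_1(K)\in[0,+\infty]$ is defined by requiring that $(1+\lambda_1(K))^{-1}$ be the spectral radius of $R_K$.

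\begin{definition}
The \emph{kinetic capacity} of a compact set $K\subset\T^N$ is $\Cp(K)=\E_\mu[e^{-\tau_K}]$. A closed set $F\subset\R^N$ is \emph{polar} if, for a.e.\ $(x,v)\in\R^{2N}$, the integrated Brownian motion $x+tv+\int_0^tB_s\,ds$, $t\geq0$, almost surely avoids $F$.
\end{definition}

Whatever $W$ and $\gamma$ are, $\Cp(K)=0$ if and only if the preimage of $K$ in $\R^N$ is polar, see Proposition \ref{p:polar}. Capacity is related to the spectrum by the following preliminary result. Statements of this type are familiar in the theory of rare events, see \cite{KL}.

\begin{theorem}\label{t:capacity}
Let $K\subset\T^N$ be compact. Then $\lambda_1(K)=0$ if and only if $\Cp(K)=0$, and in this case $R_K=R$. Moreover, as $\Cp(K)\to0^+$,
\[
\lambda_1(K)=\Cp(K)+o(\Cp(K))\qquad\text{and}\qquad\lambda_1(K)\,\E_\mu[\tau_K]\to1.
\]
\end{theorem}

Our main results give the geometric meaning of the capacity. For $v\neq0$, let $\proj_v$ be the orthogonal projection onto $v^\perp$. For a compact set $K\subset\R^N$ let
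\[
\sigma_K(v)=\HH^{N-1}(\proj_vK),\qquad \Fav(K)=\int_{\mathbb S^{N-1}}\sigma_K(\theta)\,d\theta,
\]
where $d\theta$ is the uniform probability measure. The number $\Fav(K)$ is the \emph{Favard measure} of $K$. Recall that a subset of $\R^N$ is \emph{purely unrectifiable} if it meets every $C^1$ hypersurface in an $\HH^{N-1}$-null set.

\begin{theorem}\label{t:polar}
Let $K\subset\R^N$ be a compact set of $\sigma$-finite $\HH^{N-1}$ measure. Then $K$ is polar if and only if it is purely unrectifiable, that is, if and only if $\Fav(K)=0$.
\end{theorem}

Hence such an obstacle leaves the spectrum of $L$ unchanged exactly when it is purely unrectifiable. The statement has the same form as Vitushkin's conjecture on analytic capacity, proved by David \cite{david} for sets of finite length.

We next fix $x_0\in\T^N$ and a compact set $K\subset\R^N$, and consider the shrinking obstacles
\[
K_\eps=x_0+\eps K\pmod{\Z^N}.
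\]

\begin{definition}\label{d:regular}
A vector $v\neq0$ is \emph{regular} for $K$ if $\sigma_K(v)$ is the supremum of $\sigma_{K'}(v)$ over the compact sets $K'\subset K$ which are graphs of Lipschitz functions on subsets of $v^\perp$. We say that $K$ has \emph{regular shadows} if a.e.\ $v$ is regular for $K$.
\end{definition}

This is a mild condition. By Lemma \ref{l:regular} it holds as soon as $\partial K$ has $\sigma$-finite $\HH^{N-1}$ measure. We introduce the bilinear forms
\begin{equation}\label{eq:forms}
[u,w]=\int u(x,v)\,w(x,-v)\,d\mu,\qquad
b_K(u,w)=\rho(x_0)\int_{\R^N}u(x_0,v)\,w(x_0,-v)\,|v|\,\sigma_K(v)M(v)\,dv.
\end{equation}
We shall see that eigenfunctions of $L$ are continuous, that $b_K$ is finite on them, and that $[\cdot,\cdot]$ is nondegenerate on the eigenspace of a semisimple eigenvalue.

\begin{theorem}\label{t:main}
Let $K\subset\R^N$ be a compact set with regular shadows. Let $\lambda$ be a semisimple eigenvalue of $L$, with eigenspace $E$ of dimension $m$. Let $\beta_1,\dots,\beta_m$ be the eigenvalues of the operator $\mathcal B:E\to E$ defined by $[\mathcal Bu,w]=b_K(u,w)$. Then $\lambda$ has a neighbourhood which, for all small $\eps$, contains exactly $m$ eigenvalues of $L_{K_\eps}$. They can be labelled so that
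\[
\lambda_{i,\eps}=\lambda+\beta_i\,\eps^{N-1}+o(\eps^{N-1})\quad\text{as }\eps\to0^+,\qquad i=1,\dots,m.
\]
If $\lambda$ is simple with eigenfunction $u$, then $\beta_1=b_K(u,u)/[u,u]$.
\end{theorem}

The choice $\lambda=0$, $u\equiv1$ solves the narrow capture problem.

\begin{corollary}\label{c:capture}
If $K\subset\R^N$ is a compact set with regular shadows, then
\begin{equation}\label{eq:capture}
\lim_{\eps\to0^+}\frac{\lambda_1(K_\eps)}{\eps^{N-1}}=\lim_{\eps\to0^+}\frac{1}{\eps^{N-1}\,\E_\mu[\tau_{K_\eps}]}
=\frac{\sqrt2\,\Gamma(\frac{N+1}2)}{\Gamma(\frac N2)}\,\rho(x_0)\Fav(K).
\end{equation}
For a convex body the limit equals $\rho(x_0)\HH^{N-1}(\partial K)/\sqrt{2\pi}$.
\end{corollary}

One may ask whether the Favard measure governs arbitrary compact sets. It does not, and both implications fail.

\begin{theorem}\label{t:examples}
For every $N\geq2$ there exist
\begin{enumerate}[\rm(i)]
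\item a compact polar set $K\subset\R^N$ with $\Fav(K)>0$;
\item a compact nonpolar set $K\subset\R^N$ with $\Fav(K)=0$.
\end{enumerate}
\end{theorem}

For the set in (i) we have $\lambda_1(K_\eps)=0$ for all $\eps$, so \eqref{eq:capture} fails. Thus the assumptions on $K$ cannot be dropped from Theorems \ref{t:polar} and \ref{t:main}. We do not obtain a geometric description of polar sets of non-$\sigma$-finite measure. For analytic capacity, the analogue of (ii) is due to Jones and Murai \cite{JM}.

\begin{remark}
For large friction, \eqref{eq:sde} is commonly replaced by the overdamped dynamics, generated by $\Delta-\nabla W\cdot\nabla$. There a ball of radius $\eps$ gives a capture rate of order $\eps^{N-2}$, or $1/|\log\eps|$ if $N=2$. By contrast, \eqref{eq:capture} has order $\eps^{N-1}$ and does not involve $\gamma$. The two models also have different invisible sets. The planar four-corner Cantor set has positive logarithmic capacity, so it changes the overdamped spectrum. Being purely unrectifiable and of finite length, it does not change the spectrum of $L$ for any $\gamma$.
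\end{remark}

Section \ref{s:prelim} contains preliminary material. Theorem \ref{t:polar} is proved in Section \ref{s:polar}. In Section \ref{s:expansion} we expand the eigenvalues in terms of capacities and prove Theorem \ref{t:capacity}. These capacities are computed in Section \ref{s:scaling}, which yields Theorem \ref{t:main} and Corollary \ref{c:capture}. Section \ref{s:examples} is devoted to Theorem \ref{t:examples}, and Appendix \ref{s:app} to a bound on the transition density.

\section{Preliminaries}\label{s:prelim}

Throughout, $\|\cdot\|$ is the norm of $L^2(\mu)$ or the associated operator norm, and $|A|$ is the Lebesgue measure of a set $A$.

\subsection{The Langevin semigroup}
Let $U$ be the Ornstein--Uhlenbeck process $dU_t=-\gamma U_t\,dt+\sqrt{2\gamma}\,dB_t$, $U_0=v$, and let $Y_t=\int_0^tU_s\,ds$. By Girsanov's theorem, for every integrable functional $F$ of the path on $[0,T]$,
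\begin{equation}\label{eq:girsanov}
\E_{(x,v)}[F(X,V)]=\E[\Lambda^xF(x+Y,U)],
\end{equation}
where
\[
\Lambda^x=\exp\Big(-\frac1{\sqrt{2\gamma}}\int_0^T\nabla W(x+Y_t)\cdot dB_t-\frac1{4\gamma}\int_0^T|\nabla W(x+Y_t)|^2dt\Big).
\]
Since $Y$ is of class $C^1$, an integration by parts in the stochastic integral shows that $\Lambda^x$ is a smooth function of $x$. The derivatives of $W$ are bounded, so all moments of $\Lambda^x$ and $\nabla_x\Lambda^x$ are bounded uniformly in $(x,v)$. The Sobolev embedding on $\T^N$ then gives
\begin{equation}\label{eq:supLambda}
\E\big[\max_x(\Lambda^x)^p\big]\leq C(p,T)\qquad\text{for all }p\geq1\text{ and }v\in\R^N.
\end{equation}
The next lemma is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:density}
For $t>0$ and every $z=(x,v)$, the law of $Z_t$ under $\PP_z$ has an a.e.\ positive density $p_t(z,\cdot)$ with respect to $\mu$. It satisfies $\|p_t(z,\cdot)\|^2\leq C_te^{\kappa_t|v|^2}$, where $\kappa_t<\frac12$ and $\kappa_t\to0$ as $t\to+\infty$.
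\end{lemma}

In particular $P_t$ is a Hilbert--Schmidt operator. If $\|P_tf\|=\|f\|$, then $f$ is constant, by the equality case of Jensen's inequality. Hence the compact operator $P_t$ has norm less than $1$ on the invariant subspace $L^2_0$ of functions with zero mean, and
\begin{equation}\label{eq:gap}
R1=1,\qquad\|R|_{L^2_0}\|<1.
\end{equation}
Moreover $P_tf$ is continuous for every $f\in L^2(\mu)$. This is clear for bounded continuous $f$, and follows in general by density and Lemma \ref{l:density}. Therefore, if $Lu=\lambda u$, then $u$ is continuous, $P_tu=e^{-\lambda t}u$ everywhere, and
\begin{equation}\label{eq:growth}
|u(x,v)|\leq C_\delta e^{\delta|v|^2}\qquad\text{for every }\delta>0.
\end{equation}
We also recall that the dynamics is reversible up to a change of sign of the velocity \cite[Section 2.2]{LRS}: under $\PP_\mu$, the paths $(X_{t-s},-V_{t-s})_{0\leq s\leq t}$ and $(X_s,V_s)_{0\leq s\leq t}$ have the same law.

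\begin{lemma}\label{l:resolvent}
The operators $P_t$ and $R_K$ are symmetric for $[\cdot,\cdot]$. Moreover $R_K$ is compact, and $\|R-R_K\|\to0$ as $\Cp(K)\to0$.
\end{lemma}
\begin{proof}
Let $Q_tf(z)=\E_z[f(Z_t);\tau_K>t]$, so that $R_K=\int_0^\infty e^{-t}Q_t\,dt$. The event $\{\tau_K>t\}$ is invariant under time reversal, whence $[Q_tf,g]=[f,Q_tg]$. The operator $Q_t$ has a kernel $0\leq q_t\leq p_t$, so it is compact. The same holds for $R_K$, because $\|R_K-e^{-\delta}Q_\delta R_K\|\leq\delta$. Finally,
\[
\iint(p_t-q_t)\,d\mu\,d\mu=\PP_\mu(\tau_K\leq t)\leq e^t\Cp(K).
\]
As $p_t\in L^2(\mu\otimes\mu)$, dominated convergence gives $\|P_t-Q_t\|\to0$ for each $t>0$, and then $\|R-R_K\|\to0$.
\end{proof}

\subsection{Capacitary potentials}
We begin with a rough bound for small obstacles.

\begin{lemma}\label{l:rough}
There is $c>0$ with the following property. Let $\omega(x,v)=e^{c|v|^2}$. If $a>0$, $0<\eps\leq1$, and $K\subset\T^N$ is a compact set contained in the closed ball with centre $x_0$ and radius $a\eps$, then
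\[
\E_\mu\big[e^{-\tau_K/2}\big(\omega(Z_0)+\omega(Z_{\tau_K})\big)\big]\leq C(a)\,\eps^{N-1}.
\]
\end{lemma}
\begin{proof}
By the variation of constants formula, $|V_t|\leq|V_0|+\gamma^{-1}\max|\nabla W|+|G_t|$. Here $G_t=\sqrt{2\gamma}\int_0^te^{-\gamma(t-s)}dB_s$ is a centred Gaussian vector with covariance at most the identity. For small $c$ it follows that $P_t\omega\leq C\omega^3$ for all $t$. It also follows that
\[
\max_{[0,1]}|V_t|\leq S:=|V_0|+\gamma^{-1}\max|\nabla W|+\max_{[0,1]}|G_t|.
\]
The event $A=\{\dist(X_0,x_0)\leq\eps(a+S)\}$ contains $\{\tau_K\leq\eps\}$. Under $\PP_\mu$ the variable $S$ has Gaussian tails and is independent of $X_0$. So, for small $c$,
\[
\E_\mu[e^{3cS^2};A]\leq C\eps^N\,\E_\mu[(a+S)^Ne^{3cS^2}]\leq C(a)\eps^N.
\]
Let $F(z)=\PP_z(A)$. By the Markov property at time $t$, stationarity and the symmetry of $P_t$,
\begin{align*}
\E_\mu[\omega(Z_{\tau_K});\,t\leq\tau_K\leq t+\eps]&\leq\E_\mu[e^{cS^2};A],\\
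\E_\mu[\omega(Z_0);\,t\leq\tau_K\leq t+\eps]&\leq[P_tF,\omega]=[F,P_t\omega]\leq C\,\E_\mu[e^{3cS^2};A].
\end{align*}
We multiply by $e^{-t/2}$ and sum over $t=0,\eps,2\eps,\dots$.
\end{proof}

\begin{example}[\bf Points are not hit]\label{ex:point}
Since $N\geq2$, Lemma \ref{l:rough} gives $\Cp(\{x_0\})=0$. Applying Lemma \ref{l:density} at arbitrarily small times, we get $\PP_z(X_t=x_0\text{ for some }t>0)=0$ for \emph{every} $z$.
\end{example}

Let $u,w$ be eigenfunctions of $L$ with the same eigenvalue $\lambda$. We define the \emph{capacitary potential} and the \emph{weighted capacity} of $K$ by
\[
h_{K,u}(z)=\E_z[e^{-\tau_K}u(Z_{\tau_K})],\qquad\Cp(K;u,w)=(1+\lambda)[h_{K,u},w].
\]
By \eqref{eq:growth} and Lemma \ref{l:rough}, $h_{K,u}\in L^2(\mu)$. Note that $\Cp(K;1,1)=\Cp(K)$. The strong Markov property at $\tau_K$ gives
\begin{equation}\label{eq:potential}
(R-R_K)u=(1+\lambda)^{-1}h_{K,u}.
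\end{equation}

\subsection{Rectifiability and shadows}
We use the following classical facts, the second of which is the Besicovitch--Federer projection theorem. They pass from finite to $\sigma$-finite measure by taking countable unions.

\begin{theorem}[{\cite[Chapter 15 and Theorem 18.1]{mattila}}]\label{t:BF}
Let $n\geq2$ and let $A\subset\R^n$ be a Borel set of $\sigma$-finite $\HH^{n-1}$ measure.
\begin{enumerate}[\rm(i)]
\item $A$ is the union of a purely unrectifiable Borel set and of a set covered by countably many $C^1$ hypersurfaces.
\item $A$ is purely unrectifiable if and only if $\HH^{n-1}(\proj_\theta A)=0$ for a.e.\ $\theta\in\mathbb S^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:regular}
If $K\subset\R^N$ is compact and $\partial K$ has $\sigma$-finite $\HH^{N-1}$ measure, then $K$ has regular shadows.
\end{lemma}
\begin{proof}
We have $\proj_vK=\proj_v\partial K$. Decompose $\partial K$ as in Theorem \ref{t:BF}(i), with hypersurfaces $S_i$. For a.e.\ $v$ the unrectifiable part has a null projection. By the area formula, so does the set of points where $v$ is tangent to some $S_i$. Hence $\proj_vK$ is covered, up to a null set, by the projections of countably many compact Lipschitz graphs contained in $K$. By inner regularity, finitely many of them have compact subsets whose projections are disjoint and have total measure as close to $\sigma_K(v)$ as we wish. These projections are at positive distance from each other, so the union of the subsets is again a Lipschitz graph.
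\end{proof}

\section{Polar sets of $\sigma$-finite measure}\label{s:polar}

\begin{proposition}\label{p:polar}
A compact set $K\subset\T^N$ has zero capacity if and only if its preimage in $\R^N$ is polar. Translates and dilates of polar sets are polar.
\end{proposition}
\begin{proof}
Let $\Xi_t=\int_0^tB_s\,ds$. For $c>0$ the processes $(c\,\Xi_t)$ and $(\Xi_{c^{2/3}t})$ have the same law. Hence replacing $\Xi$ by $c\,\Xi$ in the definition of polar sets amounts to a linear change of $t$ and $v$, and gives the same class. This proves invariance under dilations, and invariance under translations is clear.

Next, $\Cp(K)=0$ means that $\PP_z(\tau_K\leq T)=0$ for a.e.\ $z$ and all $T$. By Girsanov's theorem, the law of $V$ on $[0,T]$ under $\PP_{(x,v)}$ is equivalent to that of $v+\sqrt{2\gamma}B$. Thus the law of $X$ is equivalent to that of $x+tv+\sqrt{2\gamma}\,\Xi_t$ modulo $\Z^N$, and the first assertion follows.
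\end{proof}

Projection theorems for families of curves are known under transversality assumptions, see \cite{HJJL}. We do not need them. Once the noise is frozen, the trajectories become straight lines in one more dimension.

\begin{proof}[Proof of Theorem \ref{t:polar}]
By Theorem \ref{t:BF}(ii), $K$ is purely unrectifiable if and only if $\Fav(K)=0$. Note that $|K|=0$. The cylinder $A=(0,+\infty)\times K\subset\R^{N+1}$ has $\sigma$-finite $\HH^N$ measure, because $\HH^N([0,1]\times F)\leq C\HH^{N-1}(F)$ for every $F\subset\R^N$.

\medskip\noindent{\bf Step 1}. We show that $A$ is purely unrectifiable in $\R^{N+1}$ if and only if $K$ is purely unrectifiable in $\R^N$.

If $K$ meets a hypersurface $S$ in positive measure, then $A$ meets $\R\times S$ in positive measure. Conversely, let $K$ be purely unrectifiable and let $S\subset\R^{N+1}$ be a $C^1$ hypersurface. Locally, after a permutation of the coordinates of $y$, $S$ is a graph $t=g(y)$ or a graph $y_N=g(t,y_1,\dots,y_{N-1})$. In the first case $A\cap S$ is null because $|K|=0$. In the second case each slice $\{t=\text{const}\}$ of the graph is a $C^1$ hypersurface of $\R^N$, so $A\cap S$ is null by Fubini's theorem.

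\medskip\noindent{\bf Step 2}. Fix a realization of $\Xi$. It is of class $C^1$, so $\Psi(t,y)=(t,y-\Xi_t)$ is a $C^1$ diffeomorphism of $(0,+\infty)\times\R^N$. Hence $\Psi(A)$ is $\sigma$-compact, has $\sigma$-finite measure, and is purely unrectifiable if and only if $K$ is.

The curve $x+tv+\Xi_t$ meets $K$ at a positive time if and only if the line $\{(t,x+tv):t\in\R\}$ meets $\Psi(A)$. For fixed $v$, the set of such $x$ is the image of $\proj_{(1,v)}\Psi(A)$ under a linear isomorphism. Moreover $v\mapsto(1,v)/|(1,v)|$ is a diffeomorphism onto an open hemisphere. By Theorem \ref{t:BF}(ii) with $n=N+1$, the set of pairs $(x,v)$ for which the curve meets $K$ is null if and only if $K$ is purely unrectifiable. The time $t=0$ plays no role, since $|K|=0$. This holds for every realization of $\Xi$, and Fubini's theorem concludes the proof.
\end{proof}

\section{Expansion of the eigenvalues in terms of capacities}\label{s:expansion}

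In the self-adjoint theory, the remainder is controlled by showing, through compactness, that the squared $L^2$ norm of the capacitary potential is negligible with respect to the capacity; see \cite{AFHL} and \cite[Lemma 4.1]{AFN}. We need the same property here.

\begin{lemma}\label{l:L2}
\begin{enumerate}[\rm(i)]
\item $\|h_{K,1}\|^2=o(\Cp(K))$ as $\Cp(K)\to0^+$.
\item If $K\subset\R^N$ is compact and $u$ is an eigenfunction of $L$, then $\|h_{K_\eps,u}\|^2=o(\eps^{N-1})$ as $\eps\to0^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h=h_{K,1}$ and $\delta>0$. We have $0\leq h\leq1$, $\int h\,d\mu=\Cp(K)$ and, by the Markov property, $e^{-\delta}P_\delta h\leq h$. Therefore
\[
\|h-e^{-\delta}P_\delta h\|^2\leq\int(h-e^{-\delta}P_\delta h)\,d\mu\leq\delta\Cp(K).
\]
The functions $h/\sqrt{\Cp(K)}$ are bounded in $L^2(\mu)$ and tend to $0$ in $L^1(\mu)$, hence weakly in $L^2(\mu)$. Since $P_\delta$ is compact, $\|P_\delta h\|^2=o(\Cp(K))$. As $\delta$ is arbitrary, (i) follows.

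(ii) For $n>0$ we have $|u|\leq n+|u|^2/n$. By Jensen's inequality, \eqref{eq:growth} and Lemma \ref{l:rough},
\[
\|h_{K_\eps,u}\|\leq n\|h_{K_\eps,1}\|+\frac1n\,\E_\mu\big[e^{-\tau_{K_\eps}}|u(Z_{\tau_{K_\eps}})|^4\big]^{1/2}\leq n\|h_{K_\eps,1}\|+\frac Cn\,\eps^{\frac{N-1}2}.
\]
Since $\Cp(K_\eps)\leq C\eps^{N-1}$, it remains to apply (i) and let $n\to+\infty$.
\end{proof}

\begin{proposition}\label{p:reduction}
Let $\lambda$ be a semisimple eigenvalue of $L$, and let $u_1,\dots,u_m$ be a basis of its eigenspace $E$. Then $[\cdot,\cdot]$ is nondegenerate on $E$. Define $\mathcal C_K:E\to E$ by $[\mathcal C_Ku,w]=\Cp(K;u,w)$ and let $r=(1+\lambda)^{-1}$. There is a disc centred at $r$ such that, if $\Cp(K)$ is small, the eigenvalues of $R_K$ in this disc are those of an operator on $E$ of the form
\begin{equation}\label{eq:reduction}
r-r^2\,\mathcal C_K+O\big(\max_i\|h_{K,u_i}\|^2\big).
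\end{equation}
\end{proposition}
\begin{proof}
Take a closed disc centred at $r$ which contains no other point of the spectrum of $R$. Let $\Pi$ and $\Pi_K$ be the corresponding Riesz projections of $R$ and $R_K$, and let $D=R-R_K$. By Lemma \ref{l:resolvent}, $\Pi_K$ is well defined for small capacity and $\|\Pi_K-\Pi\|\to0$.

Both $\Pi$ and $D$ are symmetric for $[\cdot,\cdot]$. Since $[u,f]=[u,\Pi f]$ for $u\in E$ and $f\in L^2(\mu)$, the form is nondegenerate on $E$. Since $\|f\|=\sup_{\|g\|=1}|[f,g]|$, we also have $\|\Pi D\|=\|D\Pi\|$.

By semisimplicity $R\Pi=\Pi R=r\Pi$. Hence, for $\zeta$ on the boundary of the disc,
\[
\big((R_K-\zeta)^{-1}-(R-\zeta)^{-1}\big)\Pi=(r-\zeta)^{-1}(R_K-\zeta)^{-1}D\Pi,
\]
and so $\Pi_K\Pi-\Pi=O(\|D\Pi\|)$. The projection $\Pi$ maps the range of $\Pi_K$ isomorphically onto $E$. Its inverse $J=\Pi_K(\Pi\Pi_K|_E)^{-1}$ satisfies $J-I=O(\|D\Pi\|)$ on $E$. The restriction of $R_K$ to the range of $\Pi_K$ is thus similar to
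\[
\Pi R_KJ=r-\Pi DJ=r-\Pi D|_E+O(\|D\Pi\|^2).
\]
By \eqref{eq:potential}, $\|D\Pi\|\leq C\max_i\|h_{K,u_i}\|$ and $[\Pi Du,w]=r[h_{K,u},w]=r^2\Cp(K;u,w)$ for $u,w\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:capacity}]
If $\Cp(K)=0$, then $\tau_K=+\infty$ $\PP_\mu$-a.s., so $R_K=R$ and $\lambda_1(K)=0$. Conversely, let $\lambda_1(K)=0$. By compactness, $R_K$ has an eigenfunction $f$ whose eigenvalue has modulus $1$. Then $|f|\leq R_K|f|\leq R|f|$, and \eqref{eq:gap} forces $|f|$ to be constant. Thus $R_K1=1$, that is, $h_{K,1}=0$ and $\Cp(K)=0$.

Now let $\Cp(K)\to0^+$ and fix $q$ with $\|R|_{L^2_0}\|<q<1$. By \eqref{eq:gap} and Lemma \ref{l:resolvent}, the spectrum of $R_K$ consists of a subset of $\{|\zeta|<q\}$ and of one simple eigenvalue near $1$. The latter is real, since $R_K$ is a real operator, so it equals $(1+\lambda_1(K))^{-1}$. Proposition \ref{p:reduction} and Lemma \ref{l:L2}(i) give $\lambda_1(K)=\Cp(K)+o(\Cp(K))$.

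Integrating the resolvent over $|\zeta|=q$ we find
\[
\int R_K^n1\,d\mu=c_K(1+\lambda_1(K))^{-n}+O(q^n),\qquad c_K=\int\Pi_K1\,d\mu\to1,
\]
uniformly in $n$ and $K$. The left hand side equals $\int_0^\infty\frac{t^{n-1}}{(n-1)!}e^{-t}\,\PP_\mu(\tau_K>t)\,dt$. Summing over $n\geq1$ gives $\E_\mu[\tau_K]=c_K/\lambda_1(K)+O(1)$.
\end{proof}

\section{Asymptotics of the capacities of shrinking obstacles}\label{s:scaling}

We first compute the volume swept by $\eps K$ along a fixed curve.

\begin{lemma}\label{l:sweep}
Let $K\subset\R^N$ be compact and $y\in C^1([0,T];\R^N)$. Assume that, for a.e.\ $t$,
\begin{equation}\label{eq:good}
y'(t)\text{ is nonzero and regular for }K,\qquad y(t)-y(s)\notin\Z^N\text{ for all }s\in[0,t).
\end{equation}
For $x\in\T^N$ let $t_\eps(x)$ be the first $t\in[0,T]$ such that $x+y(t)\in K_\eps$, and $t_\eps(x)=+\infty$ if there is none. For $0<\eps\leq1$ define a measure on $[0,T]$ by $m_\eps(A)=\eps^{1-N}|\{x:t_\eps(x)\in A\}|$. Then $m_\eps([0,T])\leq C(K)(1+T\max|y'|)$, and
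\[
m_\eps\to|y'(t)|\,\sigma_K(y'(t))\,dt\quad\text{weakly as }\eps\to0^+.
\]
\end{lemma}
\begin{proof}
For an interval $I\subset[0,T]$ let $s_\eps(I)=\eps^{1-N}|\eps K-y(I)|$, so that $m_\eps(I)\leq s_\eps(I)$. The arc $y(I)$ is covered by at most $1+|I|\max|y'|/\eps$ balls of radius $\eps$. Hence
\[
s_\eps(I)\leq C(K)\big(\eps+|I|\max|y'|\big).
\]
This gives the bound on the mass, and shows that every weak limit point $m$ of $m_\eps$ has a bounded density. Let $t_0\in(0,T)$ be a Lebesgue point of this density at which \eqref{eq:good} holds. Put $v=y'(t_0)$, $I=[t_0-\delta,t_0+\delta]$ and $\eta=\delta+\max_I|y'-v|$. It is enough to prove that $m(I)/|I|\to|v|\sigma_K(v)$ as $\delta\to0$.

\medskip\noindent{\bf Step 1}. \emph{Upper bound.} Let $\widehat K$ be the closed $\sqrt\eta$-neighbourhood of $K$. Divide $I$ into at most $1+|I|\sqrt\eta/\eps$ intervals $I'$ of length at most $\eps/\sqrt\eta$. On each of them $y$ differs by at most $\eps\sqrt\eta$ from a motion with constant velocity $v$. So $\eps K-y(I')$ lies in a cylinder with axis $v$, base of measure $\eps^{N-1}\sigma_{\widehat K}(v)$, and height $\eps(|v|/\sqrt\eta+\diam\widehat K)$. Therefore
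\[
m(I)\leq\limsup_{\eps\to0}s_\eps(I)\leq|I|\big(|v|+\sqrt\eta\,\diam\widehat K\big)\sigma_{\widehat K}(v).
\]
Since $K$ is compact, $\sigma_{\widehat K}(v)\to\sigma_K(v)$ as $\delta\to0$.

\medskip\noindent{\bf Step 2}. \emph{Lower bound.} Near $t_0$ the curve $y$ is injective modulo $\Z^N$. Together with \eqref{eq:good}, this shows that $y(I)$ and $y([0,t_0-\delta))$ are disjoint modulo $\Z^N$ if $\delta$ is small. By compactness, every $x\in K_\eps-y(I)$ then satisfies $t_0-\delta-o(1)\leq t_\eps(x)\leq t_0+\delta$, uniformly as $\eps\to0$. For small $\delta$ and $\eps$ the set $\eps K-y(I)$ projects injectively to the torus. Hence $m(I)\geq\liminf_{\eps\to0}s_\eps(I)$.

Let $K'\subset K$ be a compact graph over a subset of $v^\perp$, with Lipschitz constant $\ell$. The set $A=\{\eps k-tv:k\in K',\ t\in I\}$ has measure $\eps^{N-1}\sigma_{K'}(v)|v||I|$. A point $p\in A$ determines $t=t(p)$, and this function is Lipschitz with constant $(1+\ell)/|v|$. The map
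\[
p\mapsto p-\big(y(t(p))-t(p)v\big)
\]
sends $A$ into $\eps K-y(I)$. As $y(t)-tv$ is $\eta$-Lipschitz on $I$, it multiplies distances by at least $1-\eta(1+\ell)/|v|$. For small $\delta$ we obtain
\[
m(I)\geq\big(1-\eta(1+\ell)/|v|\big)^N\sigma_{K'}(v)\,|v|\,|I|.
\]
We divide by $|I|$, let $\delta\to0$, and take the supremum over $K'$.
\end{proof}

\begin{proposition}\label{p:limit}
Let $K\subset\R^N$ be a compact set with regular shadows, and let $u,w$ be eigenfunctions of $L$ with the same eigenvalue $\lambda$. Then $\eps^{1-N}\Cp(K_\eps;u,w)\to b_K(u,w)$ as $\eps\to0^+$.
\end{proposition}
\begin{proof}
Write $\tau=\tau_{K_\eps}$, so that $[h_{K_\eps,u},w]=\E_\mu[w(X_0,-V_0)e^{-\tau}u(Z_\tau)]$. Fix $T>0$. By \eqref{eq:growth} and Lemma \ref{l:rough}, the event $\{\tau>T\}$ contributes at most $Ce^{-T/2}\eps^{N-1}$ in modulus.

Let $U_0$ have density $M$, so that $U$ is stationary, and let $t_\eps$ be as in Lemma \ref{l:sweep} with $y=Y$. By \eqref{eq:girsanov}, the event $\{\tau\leq T\}$ contributes
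\begin{equation}\label{eq:sausage}
\E\int_{\{t_\eps\leq T\}}\Phi(x,t_\eps(x))\,dx,\qquad\Phi(x,t)=\rho(x)\Lambda^xw(x,-U_0)\,e^{-t}u(x+Y_t,U_t).
\end{equation}

We check that $Y$ almost surely satisfies the assumption of Lemma \ref{l:sweep}. By Fubini's theorem we may fix $t$. The vector $U_t$ is Gaussian, hence a.s.\ nonzero and regular for $K$. Since $U$ is reversible, $(Y_t-Y_{t-s})_{s\leq t}$ has the law of $(Y_s)_{s\leq t}$. By Example \ref{ex:point} with $W=0$, it a.s.\ avoids $\Z^N$ for $s>0$.

The function $\Phi$ is continuous, and $x=x_0-Y_{t_\eps(x)}+O(\eps)$ when $t_\eps(x)\leq T$. Moreover $(1+\max_{[0,T]}|U_t|)\max|\Phi|$ is integrable, by \eqref{eq:supLambda} and \eqref{eq:growth}. By Lemma \ref{l:sweep} and dominated convergence, $\eps^{1-N}$ times \eqref{eq:sausage} tends to $\int_0^Te^{-t}A_t(x_0)\,dt$, where
\[
A_t(\xi)=\E\big[\rho(\xi-Y_t)\Lambda^{\xi-Y_t}w(\xi-Y_t,-U_0)\,\psi(U_t)\big],\qquad\psi(v)=u(x_0,v)|v|\sigma_K(v).
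\]
To compute $A_t$, take $\varphi\in C(\T^N)$ and put $f(x,v)=\varphi(x)\psi(v)$. By \eqref{eq:girsanov} and the symmetry of $P_t$,
\[
\int_{\T^N}\varphi A_t\,d\xi=\E_\mu[w(X_0,-V_0)f(Z_t)]=[P_tf,w]=e^{-\lambda t}[f,w].
\]
Hence $A_t(\xi)=e^{-\lambda t}\rho(\xi)\int\psi(v)w(\xi,-v)M(v)\,dv$ for a.e.\ $\xi$. Both sides are continuous in $\xi$, so $A_t(x_0)=e^{-\lambda t}b_K(u,w)$. Since $\operatorname{Re}\lambda\geq0$, letting $T\to+\infty$ gives $\eps^{1-N}[h_{K_\eps,u},w]\to(1+\lambda)^{-1}b_K(u,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:rough}, $\Cp(K_\eps)\to0$. By Lemma \ref{l:L2}(ii) and Proposition \ref{p:limit}, the operator \eqref{eq:reduction} equals $r-r^2\eps^{N-1}(\mathcal B+o(1))$. The eigenvalues of a matrix depend continuously on its entries, so
\[
(1+\lambda_{i,\eps})^{-1}=r-r^2\eps^{N-1}(\beta_i+o(1)).
\]
Taking reciprocals gives the result.
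\end{proof}

\begin{proof}[Proof of Corollary \ref{c:capture}]
In polar coordinates,
\[
b_K(1,1)=\rho(x_0)\Fav(K)\int_{\R^N}|v|M(v)\,dv,
\]
which is the right hand side of \eqref{eq:capture}. The limits follow from Proposition \ref{p:limit} and Theorem \ref{t:capacity}; if $\Cp(K_\eps)=0$, both quotients vanish. For a convex body with outer normal $n$ we have $|v|\sigma_K(v)=\int_{\partial K}(v\cdot n)^+\,d\HH^{N-1}$, and $\int(v\cdot n)^+M(v)\,dv=(2\pi)^{-1/2}$.
\end{proof}

\section{Obstacles of non-$\sigma$-finite measure}\label{s:examples}

In this section we compare two random curves $X_t=x+\int_0^tV_s\,ds$, $t\in[0,1]$, on $\T^N$. For both of them, $x$ is uniformly distributed and independent of $V$, and each $V_t$ has density $M$.
\begin{itemize}
\item Under $\PP^L$, $V$ is the stationary Ornstein--Uhlenbeck process. This is $\PP_\mu$ with $W=0$.
\item Under $\PP^F$, $V$ is constant in time. This is the free flight.
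\end{itemize}
As $N\geq2$, in both cases $V$ almost surely never vanishes. Its unoriented direction $\theta_t$ is then a continuous path in the projective space $\mathcal D=\mathbb S^{N-1}/\{\pm1\}$. For $A\subset\T^N$ and $O\subset\T^N\times\mathcal D$ we consider the events
\[
H(A)=\{X_t\in A\text{ for some }t\in[0,1]\},\qquad H(O)=\{(X_t,\theta_t)\in O\text{ for some }t\in[0,1]\}.
\]
All obstacles will lie in an open ball $G_0$ of radius $\frac14$, which we identify with a ball of $\R^N$. For compact $K\subset G_0$,
\begin{equation}\label{eq:null}
\PP^L(H(K))=0\iff K\text{ is polar},\qquad\PP^F(H(K))=0\iff\Fav(K)=0.
\end{equation}
The first equivalence follows from stationarity and Proposition \ref{p:polar}. The second holds because $|K-[0,1]v|>0$ if and only if $\sigma_K(v)>0$.

Let $S$ be a compact subset of a hyperplane with unit normal $n$, and let $\Gamma\subset\R^N$ be a Borel set. The map $(y,t)\mapsto y-\int_0^tV_s\,ds$ on $S\times[0,1]$ has Jacobian $|V_t\cdot n|$. By the area formula, for either law,
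\begin{equation}\label{eq:flux}
\PP(X_t\in S\text{ and }V_t\in\Gamma\text{ for some }t\in[0,1])\leq\HH^{N-1}(S)\int_\Gamma|v\cdot n|M(v)\,dv.
\end{equation}
By a \emph{plate} we mean a closed $(N-1)$-dimensional cube.

The first lemma says that an obstacle can select the directions that it stops. Its proof is the Venetian blind construction, used for lines in \cite{davies,falconer} and for planar rectifiable sets in \cite{CC}.

\begin{lemma}\label{l:blinds}
Let $\Omega\subset G_0$ and $O\subset\Omega\times\mathcal D$ be open, and let $\PP=\PP^L+\PP^F$. For every $\eta>0$ there is an open set $G\Subset\Omega$ such that $\PP(H(G)\triangle H(O))<\eta$.
\end{lemma}
\begin{proof}
{\bf Step 1}. \emph{Reduction to one plate.} For a unit vector $e$, let $C_\alpha\subset\mathcal D$ be the set of directions making an angle less than $\alpha$ with $\pm e$. Consider a plate $D$ orthogonal to $e$ and an angle $\alpha\in(0,\frac\pi6)$ such that $D\times\overline{C_{3\alpha}}\subset O$. Let $A$ be the event that $(X_t,\theta_t)\in D\times C_\alpha$ for some $t\in(0,1)$.

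A curve in $H(O)$ stays in $O$ for an interval of times. If $e$ is close to its direction, then $X_t\cdot e$ is strictly monotone on a subinterval and takes a rational value there. Hence $H(O)$ is a countable union of events of the type $A$. Since we can take finite unions of the sets $G$, it suffices to find, for one such event and any $\eta>0$, an open set $G\Subset\Omega$ with
\begin{equation}\label{eq:blinds}
\PP(A\setminus H(G))<\eta,\qquad\PP(H(G)\setminus H(O))<\eta.
\end{equation}
Let $A_\delta\subset A$ be the event that the curve meets $D$ at the midpoint of an arc of length $2\delta$ on which $\theta_t\in C_\alpha$. We fix $\delta>0$ such that $\PP(A\setminus A_\delta)<\eta$.

\medskip\noindent{\bf Step 2}. \emph{Choice of the normals.} Let $\mathcal N$ be the cap of unit vectors making an angle at most $\frac\pi2-2\alpha$ with $e$. Then
\begin{equation}\label{eq:transversal}
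|n\cdot\theta|\geq\sin\alpha\qquad\text{for }n\in\mathcal N,\ \theta\in C_\alpha.
\end{equation}
Choose a path in $\mathcal N$, of finite length $\ell>0$, which starts at $e$ and passes within angular distance $\alpha/2$ of every point of $\mathcal N$. Represent a direction $\theta\notin C_{3\alpha}$ by a unit vector with $\theta\cdot e\geq0$. Some vector of $\mathcal N$ makes an angle at least $\frac\pi2+\alpha$ with $\theta$. So $n\cdot\theta$ takes a negative value along the path, and hence vanishes somewhere on it.

Divide the path into $k$ arcs of length $\beta=\ell/k$, with endpoints $n_0=e,n_1,\dots,n_k$. Then
\begin{equation}\label{eq:grazing}
\text{for every }\theta\notin C_{3\alpha}\text{ there is }j\text{ such that }|n_j\cdot\theta|\leq\beta.
\end{equation}

\medskip\noindent{\bf Step 3}. \emph{Tilting a plate.} Let $a=4\sqrt N/\sin\alpha$. Given a plate $Q$ with side $r$ and normal $n_j$, rotate it about its centre, in the plane spanned by $n_j$ and $n_{j+1}$, so that its normal becomes $n_{j+1}$. Then dilate it about its centre by the factor $1+a\beta$, and call the result $Q'$.

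The rotation moves each point $p\in Q$ by at most $\sqrt N\beta r$. By \eqref{eq:transversal}, an arc through $p$ with directions in $C_\alpha$ reaches the hyperplane of $Q'$ within a length $a\beta r/4$, forwards or backwards. The point reached lies within $a\beta r/2$ of the rotated image of $p$. It therefore belongs to $Q'$.

\medskip\noindent{\bf Step 4}. \emph{Iteration.} We construct finite unions $S_j$ of plates with normal $n_j$, and open sets $\Omega_j\supset S_j$, for $j=0,\dots,k$. Let $S_0=D$. Given $S_j$, let $s_j$ be the sum of the areas of its plates. We have $\int_{\{|v\cdot n_j|\leq\beta|v|\}}|v\cdot n_j|M\,dv\leq C\beta^2$. By \eqref{eq:flux} and compactness, every small enough neighbourhood $\Omega_j$ of $S_j$ satisfies
\begin{equation}\label{eq:exceptional}
\PP(X_t\in\Omega_j\text{ and }|n_j\cdot\theta_t|\leq\beta\text{ for some }t\in[0,1])\leq C\beta^2(1+s_j).
\end{equation}
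We also require $\Omega_0\Subset\Omega$, $\Omega_0\times C_{3\alpha}\subset O$, and $\Omega_j\subset\Omega_{j-1}$ for $j\geq1$. To obtain $S_{j+1}$, we subdivide the plates of $S_j$ into plates of side at most $\delta/(a\ell)$ and tilt each of them as in Step 3. We take the subdivision so fine that $S_{j+1}\subset\Omega_j$. Note that $s_j=(1+a\beta)^{(N-1)j}s_0\leq e^{(N-1)a\ell}s_0$.

Let $G=\Omega_k$. By Step 3, a curve in $A_\delta$ meets $S_1,\dots,S_k$ within a total length $\delta/4$ of its intersection with $D$. So $A_\delta\subset H(G)$. If a curve meets $G$ but is not in $H(O)$, then by \eqref{eq:grazing} it belongs to one of the $k+1$ events in \eqref{eq:exceptional}. Their total measure is $O(k\beta^2)=O(1/k)$. For large $k$ we obtain \eqref{eq:blinds}.
\end{proof}

We now separate the two laws in $\T^N\times\mathcal D$. Part (ii) below rests on the extinction of a critical branching process, a mechanism also used for random Cantor sets in \cite{PS}. Related questions on polar sets of the heat equation are studied in \cite{KW}.

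\begin{lemma}\label{l:separation}
Let $\Omega\subset G_0$ be open and $\eta>0$.
\begin{enumerate}[\rm(i)]
\item There is an open set $O\subset\Omega\times\mathcal D$ with $\PP^F(H(O))<\eta$ and $\PP^L(H(\Omega)\setminus H(O))=0$.
\item There is an open set $O\subset\Omega\times\mathcal D$ with $\PP^L(H(O))<\eta$ and $\PP^F(H(\Omega)\setminus H(O))<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The directions orthogonal to some nonzero rational vector form a null set. Let $\Theta$ be an open set of measure less than $\eta$ containing them, and let $O=\Omega\times\Theta$. Then $\PP^F(H(O))<\eta$. Under $\PP^L$, almost surely, $V$ takes two linearly independent values in every interval of times. For a suitable $q\in\mathbb Q^N$, the function $q\cdot V_t$ then changes sign in that interval. So $\theta_t$ visits $\Theta$ in every interval, and (i) follows.

(ii) Up to a null set, $H(\Omega)$ is a countable union of events $H(D)$, with $D\subset\Omega$ a plate. It therefore suffices to find, for one plate $D$ and any $\eta>0$, a compact set $\Sigma\subset\Omega\times\mathcal D$ with
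\begin{equation}\label{eq:screens}
\PP^L(H(\Sigma))<\eta,\qquad\PP^F(H(D)\setminus H(\Sigma))<\eta.
\end{equation}
Indeed, a small open neighbourhood of $\Sigma$ has the same properties, and we can take finite unions.

\medskip\noindent{\bf Step 1}. \emph{Crossings.} Let $n$ be the normal of $D$. Fix finitely many translates of $D$ and a null set of directions. By \eqref{eq:flux}, almost surely for either law, the curve meets these plates only transversally, at relative interior points, and with directions outside the null set. It does not meet them at $t=0,1$. In particular the crossing times are finite in number.

Under $\PP^L$, the directions at different crossing times are a.s.\ different. To see this, fix $\theta\in\mathcal D$. By \eqref{eq:flux}, the stationary process a.s.\ never meets the plates with direction $\theta$. By Lemma \ref{l:density}, the same holds at positive times for every starting point. We apply this fact, through the Markov property at each rational time $s$, to the finitely many directions of the crossings before $s$.

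\medskip\noindent{\bf Step 2}. \emph{Systems of screens.} Let $D_z=D+zn$. By Step 1 there is $z_*>0$ with the following two properties: $D_z\subset\Omega$ for $0\leq z\leq z_*$, and, outside an event of $\PP^F$-probability less than $\eta$, a free flight which meets $D$ meets all these plates. We call \emph{system} a set
\[
\Sigma=\bigcup_{j=1}^JD_{z_j}\times\Theta_j,
\]
where the $z_j\in[0,z_*)$ are distinct and the $\Theta_j$ are closed sets with null boundaries which cover $\mathcal D$. A free flight keeps its direction, so every system satisfies the second inequality in \eqref{eq:screens}.

Let $\nu_\Sigma$ be the number of $t\in[0,1]$ such that $(X_t,\theta_t)\in\Sigma$. For $p\in[0,1]$ put
\[
\Phi_p(\Sigma)=\E^L\big[1-(1-p)^{\nu_\Sigma}\big],\qquad f(p)=1-\big(1-\tfrac p2\big)^2=p-\tfrac{p^2}4.
\]
With the convention $0^0=1$ we have $\Phi_1(\Sigma)=\PP^L(H(\Sigma))$.

\medskip\noindent{\bf Step 3}. \emph{Splitting.} We claim that for every system $\Sigma$, every $p\in[0,1]$ and every $\eta'>0$ there is a system $\Sigma'$ such that
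\begin{equation}\label{eq:split}
\Phi_p(\Sigma')\leq\Phi_{f(p)}(\Sigma)+\eta'.
\end{equation}
First let $\Sigma_\delta=\bigcup_j(D_{z_j}\cup D_{z_j+\delta})\times\Theta_j$, which is a system for small $\delta>0$. We apply Step 1 with the null set $\bigcup_j\partial\Theta_j$. It shows that, almost surely, $\nu_{\Sigma_\delta}=2\nu_\Sigma$ for all small $\delta$. Hence $\Phi_{p/2}(\Sigma_\delta)\to\Phi_{f(p)}(\Sigma)$ as $\delta\to0$. We fix $\delta$ such that the difference is less than $\eta'/2$.

Next cover $\mathcal D$ by finitely many closed cells of diameter less than $1/i$, with disjoint interiors and null boundaries. Toss an independent fair coin for each cell. Let $\mathcal D_0$ and $\mathcal D_1$ be the unions of the cells showing heads and tails respectively, and set
\[
\Sigma'=\bigcup_j\big(D_{z_j}\times(\Theta_j\cap\mathcal D_0)\big)\cup\big(D_{z_j+\delta}\times(\Theta_j\cap\mathcal D_1)\big).
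\]
This is a system for every outcome of the coins. By Step 1, for $\PP^L$-a.e.\ curve and all large $i$, the crossings counted by $\nu_{\Sigma_\delta}$ have directions in the interiors of different cells. Each of them is then counted by $\nu_{\Sigma'}$ with probability $\frac12$, independently of the others. By dominated convergence, the average of $\Phi_p(\Sigma')$ over the coins tends to $\Phi_{p/2}(\Sigma_\delta)$ as $i\to\infty$. So \eqref{eq:split} holds for some $i$ and some outcome.

\medskip\noindent{\bf Step 4}. \emph{Conclusion.} Let $p_0=1$ and $p_{k+1}=f(p_k)$, so that $p_k\to0$. Let $\Sigma_0=D\times\mathcal D$. Since $\nu_{\Sigma_0}$ is a.s.\ finite, there is $k\geq1$ with $\Phi_{p_k}(\Sigma_0)<\eta/2$. By \eqref{eq:split} we find systems $\Sigma_1,\dots,\Sigma_k$ such that
\[
\Phi_{p_{k-j}}(\Sigma_j)\leq\Phi_{p_{k-j+1}}(\Sigma_{j-1})+\frac\eta{2k},\qquad j=1,\dots,k.
\]
Then $\PP^L(H(\Sigma_k))=\Phi_1(\Sigma_k)<\eta$, which proves \eqref{eq:screens}.
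\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
Choose $\eta_j>0$ with $\sum_j\eta_j<\PP^F(H(G_0))$. Applying Lemma \ref{l:separation}(ii) and Lemma \ref{l:blinds} repeatedly, we find open sets $G_{j+1}\Subset G_j$ such that
\[
\PP^L(H(G_{j+1}))<\eta_j,\qquad\PP^F(H(G_j)\setminus H(G_{j+1}))<\eta_j.
\]
The set $K=\bigcap_jG_j$ is compact. Since the range of each curve is compact, $H(K)=\bigcap_jH(G_j)$. Hence $\PP^L(H(K))=0$ and $\PP^F(H(K))>0$, and \eqref{eq:null} gives assertion (i) of the theorem. Assertion (ii) follows in the same way, exchanging the two laws and using Lemma \ref{l:separation}(i).
\end{proof}

\appendix
\section{A bound on the transition density}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:density}]
We use \eqref{eq:girsanov} with $T=t$. Let $a=e^{-\gamma t}$. The vector $U_t$ is Gaussian with mean $av$ and covariance $(1-a^2)I$. Let $g$ be the density of its law with respect to $M(v')\,dv'$. A Gaussian integration gives
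\[
\E[g(U_t)^2]=\int_{\R^N}g^3M\,dv'=C_t\exp\Big(\frac{3a^2|v|^2}{1+2a^2}\Big).
\]
Given $U_t$, the vector $Y_t$ is Gaussian with a nondegenerate covariance which depends only on $t$ and $\gamma$. So $(x+Y_t,U_t)$, viewed in $\T^N\times\R^N$, has a positive density with respect to $\mu$, bounded by $C_tg(v')$. Since $\Lambda^x>0$, the law of $Z_t$ is equivalent to $\mu$. By the Cauchy--Schwarz inequality and \eqref{eq:supLambda},
\[
|P_tf(z)|^2\leq\E\Big[\frac{|f(x+Y_t,U_t)|^2}{g(U_t)}\Big]\,\E\big[(\Lambda^x)^2g(U_t)\big]\leq C_t\|f\|^2\,\E[g(U_t)^2]^{1/2}.
\]
This is the required bound, with $\kappa_t=\frac{3a^2}{2+4a^2}$.
\end{proof}

\end{document}
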